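# A short Fourier proof of the Briane–Vanninathan theorem on the first Bloch eigenvalue of a fibred medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briane and Vanninathan showed that, in a medium reinforced by thin and very highly conducting fibres, the limit of the first Bloch eigenvalue is discontinuous at zero quasi-momentum. We prove their theorem with one test function, Parseval's identity and the Cauchy–Schwarz inequality. No homogenization result is used. A small change of test function then gives a formula for the whole first band, with an error $O(\varepsilon^2)$ that is uniform in the quasi-momentum and in the contrast.

## 1. Introduction

### Setting

Let $Y=(0,2\pi)^3$, write $x=(x',x_3)$, and let $\varepsilon\to0$ with $1/\varepsilon\in\mathbb N$. The fibres are disjoint cylinders of radius $\varepsilon r_\varepsilon$:

$$
\omega^\varepsilon=\{x:\operatorname{dist}(x',2\pi\varepsilon\mathbb Z^2)<\varepsilon r_\varepsilon\}.
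$$

We assume throughout that their radius is critical:

$$
r_\varepsilon\to0,\qquad \gamma_\varepsilon:=\frac1{2\pi\varepsilon^2|\ln r_\varepsilon|}\longrightarrow\gamma\in(0,\infty). \tag{1}
$$

The conductivity $a^\varepsilon$ equals $\beta_\varepsilon$ in $\omega^\varepsilon$ and $1$ elsewhere.

For $\eta\in\mathbb R^3$, let $H^1_\eta$ be the space of $\psi\in H^1_{\rm loc}(\mathbb R^3;\mathbb C)$ such that $e^{-i\eta\cdot x}\psi$ is $Y$-periodic. The first Bloch eigenvalue is

$$
\lambda_1^\varepsilon(\eta)=\min_{0\ne\psi\in H^1_\eta}\frac{\int_Ya^\varepsilon|\nabla\psi|^2}{\int_Y|\psi|^2}. \tag{2}
$$

In [1] the fibres are translated by $(\pi\varepsilon,\pi\varepsilon,0)$, which does not change (2). Put

$$
d=\operatorname{dist}(\eta,\mathbb Z^3),\qquad \delta=\operatorname{dist}(\eta_3,\mathbb Z),\qquad \kappa_\varepsilon=(\beta_\varepsilon-1)\frac{r_\varepsilon^2}{4\pi}.
$$

Here $r_\varepsilon^2/(4\pi)$ is the volume fraction of the fibres. Functions in $H^1_\eta$ have Fourier series with frequencies in $\eta+\mathbb Z^3$, so Parseval's identity gives

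$$
\min\Big\{\int_Y|\nabla\psi|^2:\ \psi\in H^1_\eta,\ \int_Y|\psi|^2=1\Big\}=d^2 .
$$

The main result of [1], Theorem 3.1 there, therefore reads as follows.

**Theorem 1 (Briane–Vanninathan).** *Assume (1) and $\beta_\varepsilon r_\varepsilon^2\to\infty$. For every $\eta\in\mathbb R^3$ with $\eta_3\notin\mathbb Z$,*

$$
\lim_{\varepsilon\to0}\lambda_1^\varepsilon(\eta)=\gamma+d^2 .
$$

*In particular, the limit is $\gamma+|\eta|^2$ if $|\eta|\le\frac12$ and $\eta_3\neq0$.*

Since $\lambda_1^\varepsilon(0)=0$, the limit is discontinuous at the origin.

### Previous work

This medium was introduced by Fenchenko and Khruslov [2]. Its nonlocal homogenization was developed by Bellieud and Bouchitté [3] and by Briane and Tchou [4]. The constant $\gamma$ is the capacitary "strange term" of Cioranescu and Murat [5].

The only earlier proof of Theorem 1 that I know is the original one. Besides a test-function upper bound, it has three stages.

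1. A weighted Poincaré–Wirtinger inequality, extended from [6], bounds the rescaled restrictions of the eigenfunctions to the fibres.
2. A subsequence of these restrictions converges to a Radon measure. This measure is shown to vanish by solving a differential equation along the fibres.
3. A convergence lemma for capacitary potentials, adapted from [4], identifies the eigenvalue problem satisfied by weak limits of the eigenfunctions.

Uniform estimates for band functions were recently obtained by Cooper and Kamotski [7] for a different model, with anisotropic fibres of fixed volume fraction.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It replaces all three stages by one inequality for Fourier coefficients at fixed $\varepsilon$. It needs no weak limits, measures or limit equation, and neither of the two imported lemmas. The sharp constant in the lower bound comes from the elementary estimate

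$$
\sum_{k\in\mathbb Z^2,\ 0<|k|\le R}\frac1{|k|^2}\le2\pi\ln R+O(1)\qquad(R\ge1). \tag{3}
$$

To see (3), note that $|k|^{-2}=|y|^{-2}+O(|k|^{-3})$ for $y$ in the unit square centred at $k\ne0$. The errors are summable. The squares lie in the annulus $\frac12\le|y|\le R+1$, over which $|y|^{-2}$ has integral $2\pi\ln(2R+2)$.

The lower bound turns out to be sharp at every contrast. This gives the following stronger statement, proved in Section 3. To my knowledge its uniform error estimate is new.

**Theorem 2.** *Assume (1). There are $C,\varepsilon_0>0$, depending only on the sequence $(r_\varepsilon)$, such that for all $\varepsilon<\varepsilon_0$, all $\beta_\varepsilon\ge1$ and all $\eta\in\mathbb R^3$,*

$$
\left|\lambda_1^\varepsilon(\eta)-d^2-\frac{\gamma_\varepsilon\,\kappa_\varepsilon\delta^2}{\gamma_\varepsilon+\kappa_\varepsilon\delta^2}\right|\le C\varepsilon^2 .
$$

The tools are classical. Step 1 below uses the same logarithmic test function as [1, 3, 4, 5], and Step 2 is the Floquet decomposition. Step 3 combines the usual Cauchy–Schwarz bound for a rank-one perturbation with a frequency splitting like that of Brezis and Gallouët [8]. Related Fourier lattice sums occur in the matched-asymptotics treatment of small Dirichlet scatterers [9].

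## 2. Proof of Theorem 1

Write $\lambda=\lambda_1^\varepsilon(\eta)$, $r=r_\varepsilon$, $L=\ln(1/r)$ and $K=\kappa_\varepsilon\delta^2$. The hypotheses of Theorem 1 give $K\to\infty$, but until the last line we use only (1) and $K>0$.

Let $Q=(-\pi,\pi)^2$ and $D=\{y\in Q:|y|<r\}$. Functions on $Q$ are extended periodically, and $\langle\cdot\rangle$ is the mean over $Q$. We identify $k\in\mathbb Z^2$ with $(k,0)\in\mathbb Z^3$. All estimates hold for small $\varepsilon$, with thresholds and constants depending only on the sequence $(r_\varepsilon)$.

### Step 1. The upper bound

For $y\in Q$ let $v(y)=\min\{1,L^{-1}\ln_+(1/|y|)\}$, where $\ln_+=\max\{\ln,0\}$. Then $v=1$ on $D$, and

$$
\frac{\langle|\nabla v|^2\rangle}{\varepsilon^2}=\frac1{2\pi\varepsilon^2L^2}\int_r^1\frac{d\rho}{\rho}=\gamma_\varepsilon,
\qquad
\langle v\rangle\le\frac{\langle\ln_+(1/|y|)\rangle}{L}=O(\varepsilon^2). \tag{4}
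$$

Choose $\zeta\in\eta+\mathbb Z^3$ with $|\zeta|=d$. The function $e^{i\zeta\cdot x}(1-v(x'/\varepsilon))$ belongs to $H^1_\eta$ and vanishes on the fibres. As $v$ is real, its gradient has squared modulus $d^2(1-v)^2+\varepsilon^{-2}|\nabla v|^2$. Hence

$$
\lambda\le d^2+\frac{\gamma_\varepsilon}{\langle(1-v)^2\rangle}=d^2+\gamma_\varepsilon+O(\varepsilon^2). \tag{5}
$$

In particular $\lambda=O(1)$, because $d<1$.

### Step 2. The Fourier coefficients of a minimizer

The frequencies of $a^\varepsilon$ lie in the subgroup $\Gamma=\varepsilon^{-1}\mathbb Z^2\times\{0\}$ of $\mathbb Z^3$. Split the Fourier series of a minimizer of (2) into pieces, one for each coset of $\Gamma$ in $\eta+\mathbb Z^3$. Differentiation and multiplication by $a^\varepsilon$ keep frequencies in their coset. So both integrals in (2) are sums over the pieces, and every nonzero piece is again a minimizer.

We may therefore take a minimizer of the form

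$$
\psi(x)=e^{i\xi\cdot x}u(x'/\varepsilon),\qquad u(y)=\sum_{k\in\mathbb Z^2}c_ke^{ik\cdot y},
$$

where $\xi\in\eta+\mathbb Z^3$ is a shortest vector of its coset.

Let $m$ be the mean of $u$ over $D$. We have $|\nabla\psi|\ge|\partial_3\psi|=|\xi_3||\psi|\ge\delta|\psi|$, so the mean of $|\nabla\psi|^2$ over the fibres is at least $\delta^2|m|^2$. Writing $a^\varepsilon=1+(\beta_\varepsilon-1)1_{\omega^\varepsilon}$ and using Parseval's identity, we get

$$
\lambda\sum_k|c_k|^2=\frac1{|Y|}\int_Ya^\varepsilon|\nabla\psi|^2\ \ge\ \sum_k|\xi+k/\varepsilon|^2|c_k|^2+K|m|^2. \tag{6}
$$

Since $\xi$ is shortest in its coset, (6) gives $|\xi|^2\le\lambda=O(1)$. Thus, uniformly in $k\neq0$,

$$
w_k:=|\xi+k/\varepsilon|^2-\lambda=\frac{|k|^2}{\varepsilon^2}\Big(1+O\Big(\frac{\varepsilon}{|k|}\Big)\Big)>0. \tag{7}
$$

If $c_0$ were zero, (6) and (7) would force $u=0$. So we may normalize $c_0=1$, and (6) becomes

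$$
K|m|^2+\sum_{k\ne0}w_k|c_k|^2\le\lambda-|\xi|^2. \tag{8}
$$

### Step 3. Cauchy–Schwarz

Let $b_k$ be the mean of $e^{ik\cdot y}$ over $D$. Averaging the $L^2$-convergent series of $u$ over $D$ gives $1=m-\sum_{k\ne0}b_kc_k$. By the Cauchy–Schwarz inequality and (8),

$$
1\le\Big(\frac1K+\sum_{k\ne0}\frac{|b_k|^2}{w_k}\Big)\big(\lambda-|\xi|^2\big). \tag{9}
$$

Clearly $|b_k|\le1$, and Parseval's identity for $1_D$ gives $\sum_k|b_k|^2=|Q|/|D|=4\pi/r^2$. Use the first fact for $|k|\le1/r$ and the second for $|k|>1/r$. By (3),

$$
\sum_{k\ne0}\frac{|b_k|^2}{|k|^2}\le\sum_{0<|k|\le1/r}\frac1{|k|^2}+4\pi\le2\pi L+O(1).
$$

By (7), $1/w_k=\varepsilon^2|k|^{-2}+O(\varepsilon^3|k|^{-3})$. The sum in (9) is therefore at most $2\pi\varepsilon^2L+C\varepsilon^2=1/\gamma_\varepsilon+C\varepsilon^2$, and so

$$
\lambda\ \ge\ |\xi|^2+\Big(\frac1K+\frac1{\gamma_\varepsilon}+C\varepsilon^2\Big)^{-1}. \tag{10}
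$$

Since $|\xi|\ge d$, $K\to\infty$ and $\gamma_\varepsilon\to\gamma$, the bounds (5) and (10) give $\lambda\to d^2+\gamma$. ∎

## 3. Further consequences

The proof of Theorem 1 is complete. This section records what else the same inequalities give.

### Proof of Theorem 2

Now $K\ge0$ is arbitrary. Put $h=\gamma_\varepsilon K/(\gamma_\varepsilon+K)$, so that $0\le h\le\gamma_\varepsilon$.

*Lower bound.* If $K=0$, then $h=0$, and $\lambda\ge d^2$ because $a^\varepsilon\ge1$. If $K>0$, then (10) gives

$$
\lambda\ge d^2+\frac h{1+C\varepsilon^2h}\ge d^2+h-C\gamma_\varepsilon^2\varepsilon^2 .
$$

*Upper bound.* We let the test function be nonzero on the fibres, but keep it constant on each cross-section. Take $v$ and $\zeta$ as in Step 1. A shortest vector of $\eta+\mathbb Z^3$ minimizes the modulus of each coordinate, so $|\zeta_3|=\delta$. Define

$$
g(y)=(\zeta'\cdot y)\min\{1,(2-|y|/r)_+\}\quad(y\in Q),
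\qquad
\phi(x)=\zeta\cdot x-\varepsilon g(x'/\varepsilon).
$$

Then $|\nabla g|\le3$, so $|\nabla\phi|\le4$. In the fibres $\nabla\phi=(0,0,\zeta_3)$. Outside the cylinders of twice their radius, which have volume fraction $r^2/\pi$, we have $\nabla\phi=\zeta$.

For $0\le t\le1$ let

$$
\psi(x)=e^{i\phi(x)}\big(1-t\,v(x'/\varepsilon)\big)\in H^1_\eta .
$$

Then $|\nabla\psi|^2=(1-tv)^2|\nabla\phi|^2+t^2\varepsilon^{-2}|\nabla v|^2$, which equals $(1-t)^2\delta^2$ in the fibres. By (4),

$$
\frac1{|Y|}\int_Ya^\varepsilon|\nabla\psi|^2\le d^2+\frac{16r^2}{\pi}+\gamma_\varepsilon t^2+K(1-t)^2,
\qquad
\frac1{|Y|}\int_Y|\psi|^2\ge1-O(\varepsilon^2).
$$

Choose $t=K/(\gamma_\varepsilon+K)$, so that $\gamma_\varepsilon t^2+K(1-t)^2=h$. Since $r^2=e^{-2L}\le1/L=O(\varepsilon^2)$ and $d^2+h=O(1)$, we obtain $\lambda\le d^2+h+O(\varepsilon^2)$. ∎

### The shape of the jump

Theorem 2 has three immediate consequences.

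- If $\eta_3\in\mathbb Z$, the case excluded from Theorem 1, then $\lambda_1^\varepsilon(\eta)\to d^2$ for every choice of $\beta_\varepsilon\ge1$.

- If $\kappa_\varepsilon\to\infty$, the jump takes place in a layer of width $\kappa_\varepsilon^{-1/2}$. For fixed $\eta'\in\mathbb R^2$ and $s\in\mathbb R$,
$$
\lambda_1^\varepsilon\big(\eta',s\kappa_\varepsilon^{-1/2}\big)\longrightarrow\operatorname{dist}(\eta',\mathbb Z^2)^2+\frac{\gamma s^2}{\gamma+s^2}.
$$

- If $\beta_\varepsilon\ge1$ and $\kappa_\varepsilon\to\kappa<\infty$, then $\lambda_1^\varepsilon(\eta)\to d^2+\gamma\kappa\delta^2/(\gamma+\kappa\delta^2)$ uniformly in $\eta$. This is the value one expects from the nonlocal homogenized energy of [2, 3, 4].

### The eigenfunctions

The proof in [1] also identifies the limits of the eigenfunctions. We recover this with a rate.

**Corollary 3.** *Under the hypotheses of Theorem 1, fix $\eta$ with $\eta_3\notin\mathbb Z$. Let $E$ be the span of the functions $e^{i\zeta\cdot x}$ with $\zeta\in\eta+\mathbb Z^3$ and $|\zeta|=d$. For $\varepsilon$ small enough, depending also on $\eta$ and $(\beta_\varepsilon)$, every minimizer $\psi^\varepsilon$ of (2) with $\|\psi^\varepsilon\|_{L^2(Y)}=1$ satisfies*

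$$
\operatorname{dist}_{L^2(Y)}(\psi^\varepsilon,E)\le C\varepsilon .
$$

*Proof.* Steps 2 and 3 apply to every nonzero piece of $\psi^\varepsilon$. By (5) and (10), the corresponding vectors $\xi$ satisfy $|\xi|^2\le d^2+o(1)$, uniformly over the pieces. Since $\eta+\mathbb Z^3$ has finitely many points in each ball, $|\xi|=d$ for small $\varepsilon$. So the term $k=0$ of each piece lies in $E$. By (7) and (8), the other terms carry a fraction $O(\varepsilon^2)$ of the squared norm of that piece. Summing over the orthogonal pieces proves the claim. ∎

The $\psi^\varepsilon$ are bounded in $H^1(Y)$ by (5), and $E$ is finite-dimensional. Hence a subsequence converges, strongly in $L^2(Y)$ and weakly in $H^1(Y)$, to some $\psi^*\in E$ of norm one. Like every element of $E$, it satisfies $-\Delta\psi^*+\gamma\psi^*=(\gamma+d^2)\psi^*$, which is the limit equation of [1].

## References

These are cited for credit and comparison. No proof above relies on them.

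1. M. Briane and M. Vanninathan, *First Bloch eigenvalue in high contrast media*, J. Math. Phys. 55 (2014); arXiv:1305.7209.
2. V. N. Fenchenko and E. Ya. Khruslov, *Asymptotics of solutions of differential equations with a strongly oscillating matrix of coefficients which does not satisfy the condition of uniform boundedness*, Dokl. Akad. Nauk Ukrain. SSR Ser. A (1981), no. 4.
3. M. Bellieud and G. Bouchitté, *Homogenization of elliptic problems in a fiber reinforced structure. Non local effects*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 407–436.
4. M. Briane and N. Tchou, *Fibered microstructures for some nonlocal Dirichlet forms*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 30 (2001), 681–711.
5. D. Cioranescu and F. Murat, *A strange term coming from nowhere*, in Topics in the Mathematical Modelling of Composite Materials, Progr. Nonlinear Differential Equations Appl. 31, Birkhäuser, 1997.
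6. M. Briane, *Homogenization of non-uniformly bounded operators: critical barrier for nonlocal effects*, Arch. Ration. Mech. Anal. 164 (2002), 73–101.
7. S. Cooper and I. Kamotski, *Quantitative high-contrast homogenisation of composite media with highly anisotropic fibres*, arXiv:2611.18354 (2026).
8. H. Brezis and T. Gallouët, *Nonlinear Schrödinger evolution equations*, Nonlinear Anal. 4 (1980), 677–681.
9. O. Schnitzer and R. V. Craster, *Bloch waves in an arbitrary two-dimensional lattice of subwavelength Dirichlet scatterers*, arXiv:1604.07792 (2016).
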